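# Oh's theorem for flag positroids with rank gaps at most two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh proved that positroids are exactly the intersections of cyclically shifted Schubert matroids indexed by Grassmann necklaces. Boretsky, Eur and Williams obtained a necklace characterization of flag positroids with consecutive ranks. We prove such a theorem for every rank sequence whose successive differences are at most two. The criterion takes linear time for each pair of adjacent ranks, and it contains a global counting condition that is absent for consecutive ranks. As an application, we answer a question of Boretsky, Eur and Williams in the negative: positively oriented flag matroids need not be realizable. We determine exactly the pairs of ranks for which they always are.

## 1. Introduction

A subspace $V\subseteq\mathbb R^n$ is *nonnegative* if its nonzero Plücker coordinates $\Delta_B(V)$ all have the same sign. Its matroid is then a *positroid*.

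Fix ranks $0\le k_1<\dots<k_m\le n$. A *flag* is a chain $B_1\subset\dots\subset B_m\subseteq[n]$ with $|B_j|=k_j$. Following [BEW], a *flag positroid* is a set of flags of the form
$$\{B_1\subset\dots\subset B_m:\ \Delta_{B_j}(V_j)\ne0\text{ for all }j\},$$
where $V_1\subset\dots\subset V_m$ are nonnegative and $\dim V_j=k_j$. (In [O] the term has a weaker meaning, which does not require a simultaneous realization.)

Let $\le_a$ be the Gale order induced by $a<a+1<\dots<n<1<\dots<a-1$. A flag $J_\bullet$ defines the *cyclically shifted Schubert flag matroid*
$$SM^a(J_\bullet)=\{B_\bullet:\ B_j\ge_aJ_j\text{ for all }j\}.$$

### Previous results

- **One rank.** Oh [O], proving a conjecture of Postnikov [P], showed that the positroids are exactly the sets $\bigcap_a SM^a(I_a)$, where $(I_1,\dots,I_n)$ is a Grassmann necklace. Ardila, Rincón and Williams [ARW] proved that positively oriented matroids are realizable.
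- **Consecutive ranks.** Boretsky, Eur and Williams characterized flag positroids of consecutive ranks by their necklaces [BEW, Theorem 7.14]. They proved that positively oriented flag matroids of consecutive ranks are realizable, and asked whether this holds for arbitrary pairs of ranks [BEW, Corollary 1.5, Question 1.6]. Rizer and Yip [RY] described the consecutive case by pipe dreams and decorated permutations.
- **Other ranks.** Here Lusztig's notion of nonnegativity is strictly stronger than ours [BK]. Its flag matroids are projections of Bruhat intervals [TW], and they miss flag positroids already in ranks $(1,3)$ on $[4]$ [BEW, Example 4.6]. Nonnegative flags of ranks $(k,k+2)$ form the one-loop positive Grassmannian of Bai, He and Lam [BHL], who describe its geometry for $k=1$. The weaker relation of being a matroid quotient is understood when one of the two positroids is uniform [BCT, CFGSZ].

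To my knowledge, no characterization of flag positroids of ranks $(k,k+2)$ was known for general $k$.

### New results

We encode necklaces by bounded affine permutations [KLS]. Let $\mathcal B(k,n)$ be the set of bijections $f:\mathbb Z\to\mathbb Z$ such that
$$f(a+n)=f(a)+n,\qquad a\le f(a)\le a+n,\qquad \sum_{a=1}^n(f(a)-a)=kn.$$
Put
$$I_a(f)=\{f(b):b<a,\ f(b)\ge a\}\subseteq[a,a+n-1].$$
These sets have $k$ elements. Reduced modulo $n$ they form a Grassmann necklace, and every necklace of rank $k$ arises from exactly one $f$.

**Definition.** Let $f\in\mathcal B(k,n)$ and $g\in\mathcal B(k+r,n)$, where $r\in\{1,2\}$. Consider the condition

**(N)** $f(a)\le g(a)$ and $I_a(f)\subset I_a(g)$ for all $a$.

When it holds, put $D_a=I_a(g)\setminus I_a(f)$.

If $r=1$, write $D_a=\{d_a\}$. The pair $(f,g)$ is *admissible* if it satisfies (N) and

**(P₁)** there is no $a\in[n]$ such that $f(a)=g(a)$ and this value lies between $d_a$ and $n+\frac12$.

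If $r=2$, write $D_a=\{x_a<y_a\}$. Call $a$ *high* if $f(a)>x_a$, and *low* if $g(a)<y_a$. Let $h$ and $\ell$ be the numbers of high and low elements of $[n]$. The pair is *admissible* if it satisfies (N) and

**(P)** no $a$ is both high and low;

**(W)** either $h\le k$ and $\ell\le n-k-2$, or $(h,\ell)=(k+1,\,n-k-1)$.

**Theorem 1.** *Suppose $k_{j+1}-k_j\le2$ for all $j$. A set $\mathcal F$ of flags is a flag positroid if and only if*
$$\mathcal F=\bigcap_{a=1}^n SM^a\bigl(I_a(f_1)\subset\dots\subset I_a(f_m)\bigr)$$
*for some $f_j\in\mathcal B(k_j,n)$ such that every pair $(f_j,f_{j+1})$ is admissible. The $f_j$ are unique. Moreover, every nonnegative realization of any one constituent of a flag positroid of these ranks extends to a nonnegative realization of the whole flag positroid.*

The case $m=1$ is Oh's theorem, which we use as an input. When all gaps equal one, we recover the class characterized in [BEW]. The new content is that any number of the gaps may equal two.

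Let $\Pi_f$ be the set of nonnegative subspaces with necklace $(I_a(f))_a$. The core of Theorem 1 is the following.

**Theorem 2.** *For $f\in\mathcal B(k,n)$ and $g\in\mathcal B(k+r,n)$ with $r\in\{1,2\}$, the following are equivalent.*

1. *There are $V\in\Pi_f$ and $W\in\Pi_g$ with $V\subset W$.*
2. *The pair $(f,g)$ is admissible.*
3. *Every $V\in\Pi_f$ lies in some $W\in\Pi_g$, and every $W\in\Pi_g$ contains some $V\in\Pi_f$.*

Oriented matroid compatibility does not imply (W). This answers [BEW, Question 1.6].

**Theorem 3.** *Let $1\le k<k'\le n$. Every positively oriented flag matroid of ranks $(k,k')$ on $[n]$ is a flag positroid if and only if $k'=k+1$, or $k=1$, or $k'\ge n-1$.*

*Moreover, for every $k\ge2$ there is a positively oriented flag matroid of ranks $(k,k+2)$ on $[2k+2]$ that is not a flag positroid, although all of its one-element deletions and contractions are.*

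The proof of Theorem 2 applies the bridge removal of [A+, L] to two subspaces at once. Section 3 shows that a common move is available. Section 4 shows that admissibility is exactly the property that these moves preserve.

## 2. Standard facts and two moves

Represent $V$ by a full-rank matrix with columns $v_1,\dots,v_n$, and put $v_{a+n}=(-1)^{k-1}v_a$, where $k=\dim V$. For $j_1<\dots<j_k<j_1+n$, the determinant $\det(v_{j_1},\dots,v_{j_k})$ is then the Plücker coordinate of the set of residues of the $j$'s.

We use the following facts from [P, O, KLS]. The sets $\Pi_f$ are nonempty and partition the nonnegative Grassmannian. For $V\in\Pi_f$,
$$f(a)=\min\{b\ge a:v_a\in\operatorname{span}(v_{a+1},\dots,v_b)\},\tag{1}$$
$$I_a(f)=\{b\ge a:v_b\notin\operatorname{span}(v_a,\dots,v_{b-1})\}.\tag{2}$$
Every $V\in\Pi_f$ has the matroid $M_f=\bigcap_aSM^a(I_a(f))$. In particular, $a$ is a loop when $f(a)=a$, and a coloop when $f(a)=a+n$.

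Since $|I_{j+n}(f)|=k$, for every $j$ we have
$$\#\{a\in[j,j+n-1]:f(a)\ge j+n\}=k.\tag{3}$$

Fix $i\in[n-1]$. Let $s$ be the permutation of $\mathbb Z$ exchanging $i+jn$ and $i+1+jn$ for every $j$. Let $E(t)$ be the column operation that adds $t$ times column $i$ to column $i+1$. Let $\sigma$ be the operation that replaces the columns $(v_i,v_{i+1})$ by $(v_{i+1},-v_i)$. Both are linear automorphisms of $\mathbb R^n$, so they preserve inclusions of subspaces.

Suppose $f(i)<f(i+1)$. Call $f$ *inert* at $i$ if $f(i)=i$ or $f(i+1)=i+1+n$, and *active* otherwise. We need the following published result.

**Bridge removal** [L, Section 7]. *If $f$ is active at $i$ and $V\in\Pi_f$, then $fs\in\mathcal B(k,n)$, and there is $\tau(V)>0$ with $VE(-\tau(V))\in\Pi_{fs}$.*

If $f$ is inert, set $\tau(V)=\infty$. Our induction parameter will be built from
$$\Phi(f)=\sum_{B\in M_f}\sum_{b\in B}b.$$

**Lemma 4.**

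(a) *Let $f$ be active. For $t>0$, the map $E(t)$ sends both $\Pi_{fs}$ and $\Pi_f$ into $\Pi_f$. In particular, $VE(-t)\in\Pi_f$ for $V\in\Pi_f$ and $0\le t<\tau(V)$. Also $\Phi(fs)<\Phi(f)$.*

(b) *Let $f$ be inert. Every $E(t)$ fixes $\Pi_f$ pointwise, and $\sigma$ is a bijection $\Pi_f\to\Pi_{sfs}$. Also $\Phi(sfs)\le\Phi(f)$, with equality only if $i$ and $i+1$ are both loops or both coloops.*

*Proof.* If $i+1\in B$ and $i\notin B$, then
$$\Delta_B(VE(t))=\Delta_B(V)+t\Delta_{sB}(V).$$
All other Plücker coordinates are unchanged by $E(t)$.

(a) For nonnegative $V$ and $t>0$, it follows that $VE(t)$ is nonnegative. Its matroid contains that of $V$ and depends only on that of $V$. By bridge removal, the resulting matroid for $V\in\Pi_{fs}$ is $M_f$. Every point of $\Pi_f$ arises in this way, and $E(t)E(t')=E(t+t')$, so $E(t)$ also sends $\Pi_f$ into itself. Finally, $M_{fs}\subsetneq M_f$ and $k\ge1$, so $\Phi$ decreases.

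(b) No basis of $M_f$ contains $i$ without $i+1$. Hence, for $V\in\Pi_f$, we have $VE(t)=V$ and $\Delta_B(V\sigma)=\Delta_{sB}(V)$ for all $B$. The same computation for $\sigma^{-1}$ shows that $\sigma$ is a bijection between the nonnegative realizations of $M_f$ and those of $sM_f$.

Up to sign, $\sigma$ moves a loop or coloop past its neighbour and keeps the other columns in order. By (1), the new permutation is $sfs$. The value of $\Phi$ drops by the number of bases containing $i+1$ but not $i$. Since $i$ is a loop or $i+1$ is a coloop, this number is zero only in the stated cases. ∎

## 3. Compatible pairs and pivots

In Sections 3 and 4 we take $f\in\mathcal B(k,n)$ and $g\in\mathcal B(k+2,n)$, and put $k^*=n-k-2$. Call $(f,g)$ *compatible* if it satisfies (N) and (P).

The inclusion in (N) says that $f(\mathbb Z_{<a})\subset g(\mathbb Z_{<a})$, and $D_a$ is the difference of these two sets. Call the pair $(f(a),g(a))$ *step $a$*. Under (N) there are two possibilities:

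- The step is *stationary*: $f(a)=g(a)\notin D_a$, and $D_{a+1}=D_a$.
- Otherwise $f(a)\in D_a$, and $D_{a+1}$ is obtained by replacing $f(a)$ with the larger number $g(a)\notin D_a$.

This update rule also holds for gap one. It lets us test admissibility in $O(n)$ integer operations.

The sequences $x_a$ and $y_a$ are weakly increasing. Condition (P) forbids exactly the stationary steps whose value lies between $x_a$ and $y_a$. Thus, writing $D_a=\{x<y\}$, each step of a compatible pair has one of three types:

| Type | Step |
|---|---|
| low (L) | $(b,b)$ with $b<x$, or $(x,z)$ with $x<z<y$ |
| high (H) | $(b,b)$ with $b>y$, or $(y,z)$ with $z>y$ |
| crossing (C) | $(x,z)$ with $z>y$ |

Low steps leave $y$ unchanged, and high steps leave $x$ unchanged.

Put $\alpha=h-k$ and $\beta=\ell-k^*$. There are $2-\alpha-\beta$ crossing steps in each period, and (W) reads
$$\alpha,\beta\le0\qquad\text{or}\qquad\alpha=\beta=1.\tag{4}$$
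The second alternative is possible only if there are no crossing steps.

**Lemma 5.** *If $V\in\Pi_f$, $W\in\Pi_g$ and $V\subset W$, then $(f,g)$ is compatible.*

*Proof.* There is a linear map $\varphi$ taking the columns $w_a$ of $W$ to the columns $v_a$ of $V$. The two dimensions have the same parity, so $\varphi(w_a)=v_a$ for all $a\in\mathbb Z$. Now (1) and (2) give (N).

Suppose $f(a)=g(a)=b$ and $x_a<b<y_a$. Then $a<b<a+n$. Let $S=\operatorname{span}(v_{a+1},\dots,v_{b-1})$. By (1), $v_a,v_b\notin S$ and $v_a\equiv cv_b\pmod S$ for a unique $c\ne0$.

By (2), $I_a(f)=\{a\}\cup A\cup B$, where $A\subset(a,b)$ indexes a basis of $S$ and $B\subset(b,a+n)$. Therefore
$$0\neq\det(v_a,v_A,v_B)=c\,(-1)^{|A|}\det(v_A,v_b,v_B).$$
Nonnegativity gives $\operatorname{sign}c=(-1)^{|I_a(f)\cap(a,b)|}$.

The same argument for $W$ gives a constant $c'$ of sign $(-1)^{|I_a(g)\cap(a,b)|}$. Applying $\varphi$ shows that $c'=c$. Hence $|D_a\cap(a,b)|$ is even. But $a\in I_a(f)$, so $x_a>a$, and this intersection is $\{x_a\}$. This contradiction proves (P). ∎

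A *pivot* of a compatible pair is an index $i$ such that step $i$ is not high and step $i+1$ is not low.

**Lemma 6.** *Every compatible pair has a pivot in $[n-1]$. At any pivot $i$, we have $f(i)<f(i+1)$ and $g(i)<g(i+1)$.*

*Proof.* Suppose there is no pivot in $[n-1]$. Then the types of steps $1,\dots,n$ form a word $\mathrm H^p\mathrm C^\varepsilon\mathrm L^q$ with $\varepsilon\le1$.

For $1\le a\le p$, we have $f(a)>x_a=x_{p+1}\ge p+1$. These $p$ values lie in $I_{p+1}(f)$, so $p\le k$.

Put $j=n-q+1$. For $j\le a\le n$, we have $g(a)<y_a=y_j<j+n$. Applying (3) to $g$ gives $q\le k^*$. Thus $n\le k+1+k^*=n-1$, a contradiction.

At a pivot, the table of types gives
$$f(i)\le x_i\le x_{i+1}\le f(i+1),\qquad g(i)\le y_{i+1}\le g(i+1).$$
The last assertion follows because $f$ and $g$ are injective. ∎

## 4. The combinatorial reduction

Fix a compatible pair $(f,g)$ and a pivot $i$. Define its *successors* as follows.

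- If $f$ and $g$ are both inert, the only successor is $(sfs,sgs)$.
- Otherwise, the successors are those of $(fs,g)$, $(f,gs)$ and $(fs,gs)$ in which only active permutations are multiplied by $s$.

**Proposition 7.** *A compatible pair is admissible if and only if at least one of its successors is admissible.*

*Proof.* All the notions involved are invariant under a simultaneous translation of positions and values. So we may take $i=0$.

**Case 1: $g(0)=0$ or $f(1)=n+1$.**

Since $f\le g$, there is a common loop at $e=0$ or a common coloop at $e=1$. Both permutations are inert.

The residue class of $e$ occurs in no $D_a$, and in no step outside that class. The map $s$ is increasing on the complement of the class. Conjugation by $s$ therefore relabels the other steps, and their sets $D_a$, in an order-preserving way. A common loop is always low, and a common coloop is always high. Thus the successor is compatible and has the same $(h,\ell)$. This settles Case 1.

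**Two estimates.**

From now on, assume $g(0)>0$ and $f(1)\le n$. Then $f$ is inert exactly when $f(0)=0$, and $g$ is inert exactly when $g(1)=n+1$.

Call steps $2,\dots,n-1$ the *middle* steps. Let $h_0$ and $\ell_0$ count the high and low middle steps. We claim:

**(A)** If $f$ is inert, then $h_0\ge k$. If in addition $g$ is active and no middle step is crossing, then $h_0\ge k+1$.

**(B)** If $g$ is inert, then $\ell_0\ge k^*$. If in addition $f$ is active and no middle step is crossing, then $\ell_0\ge k^*+1$.

For (A), the relation $f(0)=0<g(0)$ gives $x_0=0$ and $x_n=n$. By (3), exactly $k$ positions $a\in[n]$ have $f(a)>n$. None of them is $1$ or $n$. They are all high, because $x_a\le n$.

Under the additional hypotheses of (A), we have $y_2\le g(1)\le n<y_n$, since step $1$ is not low. So some middle step changes $y$. The first such step $a$ is not crossing, so it is high and has $f(a)=y_2\le n$. It was not counted above.

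For (B), the relation $f(1)<g(1)=n+1$ gives $y_2=n+1$. By (3), exactly $k^*$ positions $a\in[n]$ have $g(a)\le n$. None of them is $1$ or $n$. They are all low, because $y_a\ge n+1$.

Under the additional hypotheses of (B), we have $x_2\le n<f(0)+n\le x_n$, since step $0$ is not high. So some middle step changes $x$. The last such step $a$ is low and has $g(a)=x_n>n$. It was not counted above.

**Case 2: at least one permutation is active.**

Consider the three *candidates* $(fs,g)$, $(f,gs)$ and $(fs,gs)$. For the moment we ignore boundedness. Compatibility and types still make sense, using the sets $f(\mathbb Z_{<a})$ and $g(\mathbb Z_{<a})$. Modulo $n$, a candidate changes only steps $0$ and $1$ and the set $D_1$.

Write $D_0=\{x<y\}$. The next table lists every possibility for steps $0,1$, together with all compatible candidates and the types of their steps $0,1$.

| Row | Steps $0,1$ of $(f,g)$ | Compatible candidates |
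|---|---|---|
| 1 | LH | $(fs,gs)$: HL |
| 2 | LC: $(b,b),(x,z)$ with $b<x<y<z$ | $(fs,gs)$: CL |
| 3 | LC: $(x,u),(u,z)$ with $x<u<y<z$ | $(f,gs)$: CL |
| 4 | CH: $(x,z),(b,b)$ with $y<z<b$ | $(fs,gs)$: HC |
| 5 | CH: $(x,z),(z,u)$ with $y<z<u$ | $(fs,g)$: HC |
| 6 | CC: $(x,z),(y,u)$ with $y<z<u$ | $(fs,g)$: HC; $(f,gs)$: CL; $(fs,gs)$: HL |

The listed entries follow by applying the two new steps to $D_0$. The omitted candidates fail for these reasons:

- In rows 1, 2 and 4 we have $f(1)>g(0)$. So $(fs,g)$ and $(f,gs)$ violate the inequality in (N).
- In rows 3 and 5, step $0$ of $(fs,gs)$ is nonstationary and its first entry is not in $D_0$. This violates (N).
- In row 3, $(fs,g)$ applies the step $(u,u)$ to $\{x,y\}$. In row 5, $(f,gs)$ applies $(z,z)$ to $\{y,u\}$. Both violate (P).

In rows 1–5 the compatible candidate has the same $(\alpha,\beta)$ as $(f,g)$. In row 6 the three candidates have parameters
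$$(\alpha+1,\beta),\qquad(\alpha,\beta+1),\qquad(\alpha+1,\beta+1).$$
The first two, like $(f,g)$ itself, have a crossing step. Hence if any of the three satisfies (4), then $\alpha,\beta\le0$. Conversely, if $(f,g)$ satisfies (4), then $\alpha,\beta\le0$. The first candidate then satisfies (4) if $\alpha<0$, the second if $\beta<0$, and the third if $\alpha=\beta=0$.

So $(f,g)$ is admissible if and only if some compatible candidate satisfies (4). If both permutations are active, all candidates are successors and we are done. It remains to show that, if $(f,g)$ is admissible and exactly one permutation is active, then the unique successor is admissible.

Suppose $f$ is inert and $g$ is active. If step $1$ were high, (A) would give $\alpha\ge1$. By (4), $\alpha=1$ and there would be no crossing steps. The second part of (A) would then give $\alpha\ge2$, a contradiction. Thus step $1$ is crossing.

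Now (4) and (A) show that $\alpha=0$ and that some middle step is crossing. Step $0$ is nonstationary, so we are in row 3 or row 6. In row 6 there are at least three crossing steps, so $\beta<0$. In either row, $(f,gs)$ is admissible.

If $g$ is inert and $f$ is active, the same argument with (B) shows that step $0$ is crossing, that $\beta=0$, and that some middle step is crossing. Step $1$ is nonstationary. So we are in row 5, or in row 6 with $\alpha<0$. In either row, $(fs,g)$ is admissible.

**Case 3: both permutations are inert.**

Now $f(0)=0$ and $g(1)=n+1$. There are $n-2=k+k^*$ middle steps, so (A) and (B) give
$$(h_0,\ell_0)=(k,k^*).$$
Write $D_0=\{0,y\}$ and $u=g(0)$. Then $1\le y\le n-1$, and $2\le u\le n$ because $g(1-n)=1$. We have $D_1=\{u,y\}$ and $f(1)\in\{u,y\}$.

Let $(\tilde f,\tilde g)=(sfs,sgs)$. For $a\not\equiv1\pmod n$, we have $\tilde f(\mathbb Z_{<a})\subset\tilde g(\mathbb Z_{<a})$, with difference $\tilde D_a=sD_a$.

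*Subcase 3a: $f(1)=u$.* Steps $0,1$ have types LC or CH. So $(\alpha,\beta)$ is $(0,1)$ or $(1,0)$, and $(f,g)$ is not admissible. Step $0$ of the successor is $(s(u),n)$. It is nonstationary and $s(u)\notin\tilde D_0$, so the successor violates (N). Neither pair is admissible.

*Subcase 3b: $f(1)=y$.* Steps $0,1$ have types LH or CC. So $(\alpha,\beta)$ is $(1,1)$ or $(0,0)$, and $(f,g)$ is admissible. We show that the successor is admissible too.

Put $p=g^{-1}(n)$ and $q=f^{-1}(n+1)$. Then
$$p\in\{0\}\cup[2,n-1],\qquad q\in[2,n-1]\cup\{n+1\},$$
and $p\ne q$ because $f\le g$. Also $p=0$ exactly when $u=n$, and $q=n+1$ exactly when $y=1$.

Steps $0,1$ of the successor are $(s(y),n)$ and $(1,s(u))$. They obey (N) and act as
$$\{1,s(y)\}\longrightarrow\{1,n\}\longrightarrow\{n,s(u)\}.$$
The first is high unless $q=n+1$, when it is crossing. The second is low unless $p=0$, when it is crossing.

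For a middle step $a$, the set $D_a\cup\{f(a),g(a)\}$ lies in $[2,2n-1]$. On this interval, $s$ only exchanges $n$ and $n+1$. The set contains $n$ exactly when $a\ge p$, and contains $n+1$ exactly when $a\le q$. So conjugation preserves its relative order unless $p\le a\le q$. For a middle step in that range there are three possibilities.

- If $p<a<q$, then $D_a=D_{a+1}=\{n,n+1\}$. The step is stationary and keeps its type.
- If $a=p$, the low step $(f(p),n)$ on $\{f(p),n+1\}$ becomes the crossing step $(f(p),n+1)$ on $\{f(p),n\}$.
- If $a=q$, the high step $(n+1,g(q))$ on $\{n,n+1\}$ becomes the crossing step $(n,g(q))$ on the same set.

Thus the successor is compatible. If $p>q$, its steps $0,1$ have types HL and no middle step changes type, so its counts are $(k+1,k^*+1)$. If $p<q$, then in comparison exactly one high step and one low step become crossing, so its counts are $(k,k^*)$. Both satisfy (W). ∎

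## 5. Proofs of Theorems 1 and 2

### Theorem 2 for gap two

Statement 3 implies statement 1, because the cells are nonempty. By Lemma 5, each of the three statements therefore implies compatibility. So assume that $(f,g)$ is compatible, and choose a pivot $i\in[n-1]$ by Lemma 6. We induct on $\Phi(f)+\Phi(g)$.

**Suppose at least one permutation is active.** By Lemma 4(a), the induction hypothesis applies to every successor.

*1 ⇒ 2.* Given $V\subset W$, put $t=\min(\tau(V),\tau(W))<\infty$. By Lemma 4, the flag $VE(-t)\subset WE(-t)$ realizes a successor. That successor is admissible by induction. Proposition 7 shows that $(f,g)$ is admissible.

*2 ⇒ 3.* By Proposition 7 there is an admissible successor $(f',g')$. Let $V\in\Pi_f$. If $f'=fs$, take $t=\tau(V)$. If $f'=f$, take any $t$ with $0<t<\tau(V)$. In both cases $VE(-t)\in\Pi_{f'}$.

By induction, $VE(-t)\subset W'$ for some $W'\in\Pi_{g'}$. Then $V\subset W'E(t)$, and $W'E(t)\in\Pi_g$ by Lemma 4. The same argument, starting from $W\in\Pi_g$, produces $V\in\Pi_f$ inside $W$.

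**Suppose both permutations are inert.** By Lemma 4(b) and Proposition 7, each of the three statements for $(f,g)$ is equivalent to the same statement for $(sfs,sgs)$. We are done by induction unless neither value of $\Phi$ decreases.

In that remaining case, for each of $f$ and $g$, the elements $i,i+1$ are both loops or both coloops. They are not coloops of $f$, since step $i$ is not high. They are not loops of $g$, since step $i+1$ is not low. So they are loops of $f$ and coloops of $g$. This is Subcase 3b above, with $y=1$ and $u=n$. Hence $(f,g)$ is admissible.

Furthermore, $D_{i+2}=\{i+n,i+n+1\}=D_{i+n}$, so all the other steps are stationary. By (1), the map
$$V\longmapsto V\oplus\operatorname{span}(e_i,e_{i+1})$$
is a bijection $\Pi_f\to\Pi_g$. It preserves the relative signs of the Plücker coordinates, because the two added indices are adjacent. So all three statements hold, and the induction is complete. ∎

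### Theorem 2 for gap one

Send $V$ to $V\oplus0$ and $W$ to $W\oplus\mathbb R$ in $\mathbb R^{n+1}$. These maps are bijections $\Pi_f\to\Pi_{\hat f}$ and $\Pi_g\to\Pi_{\hat g}$, where $(\hat f,\hat g)$ has gap two. They preserve and reflect inclusion. So it suffices to compare the two notions of admissibility.

Let $\iota:\mathbb Z\to\mathbb Z\setminus(n+1)\mathbb Z$ be the increasing bijection fixing $1,\dots,n$. By (1),
$$\hat f\iota=\iota f,\qquad \hat g\iota=\iota g,\qquad \hat f(n+1)=n+1,\qquad \hat g(n+1)=2n+2.$$
For $a\in[n+1]$, this gives $I_a(\hat f)=\iota I_a(f)$ and $I_a(\hat g)=\iota I_a(g)\cup\{n+1\}$. Hence (N) is equivalent for the two pairs. Under (N) we have $\hat D_a=\{\iota(d_a),n+1\}$, so (P) for $(\hat f,\hat g)$ is exactly (P₁) for $(f,g)$.

Assume these conditions. Step $n+1$ is crossing. For $a\in[n]$, the step is high exactly when $f(a)>n$ or $f(a)>d_a$. In the latter case it is stationary, and (P₁) forces $f(a)>n$. Similarly, the step is low exactly when $g(a)\le n$. By (3), the counts are $k$ and $(n+1)-k-2$. Thus (W) holds automatically. ∎

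### Theorem 1

Let $V_1\subset\dots\subset V_m$ be nonnegative, with $V_j\in\Pi_{f_j}$. Oh's theorem, applied to each $V_j$, shows that the associated flag positroid is the displayed intersection. The adjacent pairs are admissible by Theorem 2.

Conversely, suppose all adjacent pairs are admissible. Choose any $j$ and any $V_j\in\Pi_{f_j}$. Apply statement 3 of Theorem 2 repeatedly, upwards and downwards. This gives a nonnegative flag with one member in each $\Pi_{f_1},\dots,\Pi_{f_m}$. By the previous paragraph, its flag positroid is the displayed intersection. This also proves the extension statement.

Finally, $I_a(f_1)\subset\dots\subset I_a(f_m)$ belongs to $\mathcal F$ and is its least element for $\le_a$. So $\mathcal F$ determines every $f_j$. ∎

## 6. Positively oriented flag matroids

A positroid $M$ carries the oriented matroid of any nonnegative realization $V$. Its *covectors* are the sign vectors of elements of $V$, and its *vectors* are those of elements of $V^\perp$.

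A pair of positroids $(M,M')$ is a *positively oriented flag matroid* if every covector of $M$ is a covector of $M'$. It suffices to check this for the cocircuits of $M$. Equivalently, every vector of $M'$ is a vector of $M$ [B+, Section 7.7].

Let $1\le k\le n-2$, and let $T\subset\mathbb Z/n$ contain no two consecutive elements. Define
$$f_T(a)=\begin{cases}a+k-1&\text{if }a\in T,\\a+k+1&\text{if }a+1\in T,\\a+k&\text{otherwise.}\end{cases}$$
Then $I_a(f_T)=[a,a+k-1]$ for $a\notin T$, and $I_a(f_T)=[a,a+k-2]\cup\{a+k\}$ for $a\in T$. By Oh's theorem, the nonbases of its positroid $M_T$ are exactly the cyclic intervals of length $k$ starting in $T$. Let $U_{k+2,n}$ be the uniform matroid.

**Proposition 8.**

(a) *The pair $(M_T,U_{k+2,n})$ is a flag positroid if and only if $|T|\le k$.*

(b) *If $k\ge2$, it is a positively oriented flag matroid for every such $T$.*

*Proof.* (a) Here $g(a)=a+k+2$, and (N) holds. We have $y_a=a+k+1$ for all $a$. Also $x_a=a+k-1$ for $a\in T$, and $x_a=a+k$ otherwise. No step is low, and step $a$ is high exactly when $a+1\in T$. Thus (P) holds and $(h,\ell)=(|T|,0)$. Now apply Theorem 2.

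(b) Realize the positive orientation of $U_{k+2,n}$ by evaluating the polynomials of degree at most $k+1$ at $1,\dots,n$.

Up to an overall sign, a cocircuit of $M_T$ is the sign vector of $j\mapsto\det(v_A,v_j)$, where $A$ is an independent $(k-1)$-set. Wherever it is nonzero, it has the sign of
$$P(j)=\prod_{a\in A}(j-a).$$
It has at most one zero outside $A$. Indeed, for $2\le k\le n-2$, two cyclic $k$-intervals sharing exactly $k-1$ elements have consecutive starting points.

If there is no extra zero, the cocircuit is the sign vector of $P$. If there is one, say $c$, it is the sign vector of $P(j)(j-c)^2$. Both polynomials have degree at most $k+1$. ∎

**The smallest counterexample.** Take $k=2$, $n=6$ and $T=\{1,3,5\}$. Then $M_T$ is the rank-two matroid with parallel classes $12\,|\,34\,|\,56$. The pair $(M_T,U_{4,6})$ is a positively oriented flag matroid, but not a flag positroid.

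Nonrealizability of this example can also be checked without Theorem 2. Suppose $V\subset W$ realizes it. Then $W^\perp$ has a matrix with columns $(-1)^ib_i$, where $\det(b_i,b_j)>0$ for $i<j$. Orthogonality gives
$$\sum_i(-1)^i\,v_i\otimes b_i=0.$$
The columns of $V$ lie on three rays, and the middle ray is a positive combination of the other two. So some linear map $L$ sends the $j$th ray into the open cone spanned by $b_{2j-1}$ and $b_{2j}$, for $j=1,2,3$. Then $(-1)^i\det(Lv_i,b_i)>0$ for every $i$, which contradicts the displayed identity.

### Proof of Theorem 3

Let $(M,M')$ be a positively oriented flag matroid of ranks $(k,k')$. The positive cases are as follows.

- The case $k'=k+1$ is [BEW, Corollary 1.5], and the case $k'=n$ is trivial.
- If $k=1$, take any nonnegative realization $W$ of $M'$. It contains a vector whose sign vector is the nonnegative cocircuit of $M$. That vector spans the required subspace.
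- If $k'=n-1$, take any nonnegative realization $V$ of $M$. Some $z\in V^\perp$ has the sign vector of the signed circuit of $M'$. Then $V\subset z^\perp$ is the required flag.

Now suppose $k\ge2$, $k'\ge k+2$ and $n\ge k'+2$. After the six elements of the smallest counterexample, append:

- $k-2$ common coloops;
- $k'-k-2$ elements that are loops of the first matroid and coloops of the second;
- $n-k'-2$ common loops.

Appending these at the end leaves the positive orientations on $[6]$ unchanged. So the result is a positively oriented flag matroid of ranks $(k,k')$ on $[n]$. Projecting a nonnegative realization to the first six coordinates would realize the smallest counterexample. Hence it is not a flag positroid.

For the last assertion, take $n=2k+2$ and let $T$ be the $k+1$ odd residues. By Proposition 8, $(M_T,U_{k+2,n})$ is positively oriented and is not a flag positroid.

Each element $e$ lies in at least one, and at most $\lceil k/2\rceil\le k-1$, of the nonbases. Deleting $e$ therefore leaves at most $k$ nonbases in rank $k$. Contracting $e$ leaves at most $k-1$ nonbases in rank $k-1$.

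In both cases the nonbases are cyclic intervals of the remaining ground set. Any two of them, $J\neq J'$, still satisfy $|J\setminus J'|\ge2$, so their starting points are not consecutive. The second matroid remains uniform, and the gap remains two. By Proposition 8(a), both minors are flag positroids. ∎

## 7. Larger gaps

We do not characterize flag positroids with a gap of three or more. The obstacle is that the common ascent supplied by Lemma 6 need not exist. For example, let
$$V=\operatorname{rowspan}\begin{pmatrix}1&1&1&0&0&0&-1\\0&1&1&0&1&1&0\end{pmatrix},\qquad
W=\ker\begin{pmatrix}1&-2&1&0&1&0&0\\0&0&1&0&1&-2&1\end{pmatrix}.$$
Then $V\subset W$ is a nonnegative flag of ranks $(2,5)$. Its permutations take the values
$$f=[5,3,7,4,6,9,8],\qquad g=[5,8,7,11,10,9,13]$$
on $1,\dots,7$. There is no $i\in\mathbb Z$ with both $f(i)<f(i+1)$ and $g(i)<g(i+1)$.
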